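\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\K}{\ensuremath{\mathsf{K}}}
\newcommand{\IC}{\ensuremath{\mathsf{IC}_G}}
\newcommand{\OIC}{\ensuremath{\mathsf{IC}^{\succ}_G}}
\newcommand{\AIC}{\ensuremath{\mathsf{IC}^{\mathit{ax}}_{G,H}}}
\newcommand{\mfA}{\mathfrak{A}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\vtr}{\vartriangleright}
\newcommand{\expn}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\comp}[1]{[\![ #1 ]\!]}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Maximal Consistent Sets Connect the Inverse Method with the Automata
  Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Satisfiability in the modal logic \K{} can be decided by eliminating states of
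  a tree automaton, or by saturating a set of sequents with the inverse method.
  Baader and Tobies proved that each of these procedures simulates the other.
  The difficult half of their proof assembles a derivation while traversing a
  tree of propositional expansions.

  We give a short proof in which this construction is replaced by one
  observation: a maximal set that contains no derivable sequent is a state of
  the automaton. Choosing the set greedily also proves completeness of the
  calculus with ordering and redundancy restrictions, for a larger class of
  orderings than before. Both the simulation and the ordering restriction carry
  over to global axioms.
\end{abstract}

\section{Introduction}

Two decision procedures for the modal logic \K{} work by propagating
contradictions. The automata approach \cite{VW86} translates a formula into a
tree automaton and repeatedly discards states from which no run can continue.
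It is a close relative of Pratt's elimination method \cite{Pratt79}, and it has
inspired symbolic implementations \cite{PSV02}. The inverse method, developed
for \K{} by Voronkov \cite{Vor01}, starts from pairs of complementary literals
and derives further unsatisfiable sets, called sequents.

Baader and Tobies \cite{BT01,BT04} showed that the two procedures compute the
same thing: a state is discarded exactly if it contains a derivable sequent.
The only proof of this correspondence that we know of is theirs, which
translates derivations step by step. Most of the effort goes into Lemma~4 of
\cite{BT04}. There, a selection function generates a tree whose leaves are the
propositional expansions of a given set. A derivation is then built along a
post-order traversal, with cases according to which of the newly added
subformulae occur in the sequents obtained so far. To cover Voronkov's
optimizations, they use a particular selection function and maintain an
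invariant, $\succ$-compactness, throughout the tree.

In this paper we look only at the end result of saturation. Call a set
consistent if it contains no derivable sequent. The propositional rules say that
a maximal consistent set is a state. The modal rules say that the obligations
which a consistent state passes to its successors are consistent. Hence every
consistent state has a transition to consistent states, and none of them can be
the first to be discarded. This is the whole of the difficult direction, and
the other direction is a single induction. The proof, in
Section~\ref{sec:connect}, needs no expansion tree, selection function or
traversal. It also does not use Kripke semantics or the correctness of either
procedure.

The tools are classical. Maximal consistent sets go back to Lindenbaum, and
their use without a cut rule is familiar from the consistency properties of
Smullyan \cite{Smu63} and, in modal logic, Fitting \cite{Fit83}; see
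\cite{BZ18} for a more recent instance. Elimination procedures have also been
related to Hilbert and Gentzen systems, for example by Doczkal \cite{Doc16}.
Our treatment of orderings follows the idea of the model construction for
ordered resolution of Bachmair and Ganzinger \cite{BG01}. The automaton, the
calculi and the main theorem are taken from \cite{BT04,Vor01}, and our proof of
the easy direction is a condensed form of the one in \cite{BT04}. What we add is
the use of maximality for the difficult direction.

Sections~\ref{sec:opt} and~\ref{sec:global}, which the main theorem does not
depend on, show that the shorter proof serves the same purposes as the original.
It yields completeness of the optimized calculus, and two of the four conditions
on its ordering turn out to be unnecessary. It extends to global axioms, where
we correct the statement in \cite{BT04} at the empty state. Finally, it shows
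that ordered inferences remain complete with global axioms, which answers part
of a question in \cite[Section~6]{BT04}.

\section{Preliminaries}

We recall the notions of \cite{BT04} that are needed, mostly in the same
notation.

\subsubsection*{Formulae and Paths}

All formulae are in negation normal form, i.e., built from literals $p,\neg p$
with $\wedge,\vee,\Box,\Diamond$. They are interpreted in Kripke models as
usual. Fix a formula $G$.

\begin{definition}[Paths]
  A \emph{path} is the address of an occurrence of a subformula in $G$, where
  literals are not decomposed. The empty word $\epsilon$ addresses $G$, and
  $G|_\pi$ is the formula at $\pi$. We call $\pi$ an $\wedge$-, $\vee$-, $\Box$-
  or $\Diamond$-path after the main connective of $G|_\pi$. Its \emph{children},
  which address the immediate subformulae, are respectively
  $\pi{\wedge_l},\pi{\wedge_r}$; $\pi{\vee_l},\pi{\vee_r}$; $\pi\Box$; and
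  $\pi\Diamond$. The finite set of all paths is $\Pi_G$.
\end{definition}

For sets of paths we write unions with commas, as in $\Gamma,\pi$ for
$\Gamma\cup\{\pi\}$. For a set $\Gamma$ of $\Box$-paths, let
$\Gamma\Box=\{\pi\Box\mid\pi\in\Gamma\}$.

\subsubsection*{Looping Automata and Their Emptiness Test}

An $n$-ary \emph{looping automaton} $(Q,\Sigma,I,\Delta)$ has a finite set $Q$
of states, a finite alphabet $\Sigma$, initial states $I\subseteq Q$, and
transitions $\Delta\subseteq Q\times\Sigma\times Q^n$. We call
$(q,\sigma,q_1,\dots,q_n)\in\Delta$ a transition \emph{from} $q$ with
\emph{successors} $q_1,\dots,q_n$.

The \emph{emptiness test} starts from the set $Q_0$ of states without
transitions. It may take a step $P\vtr P\cup\{q\}$ if every transition from $q$
has a successor in $P$. A star denotes reflexive-transitive closure, and
$Q_0^{\vtr}$ is the union of all $P$ with $Q_0\vtr^*P$. States in $Q_0^{\vtr}$
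are \emph{eliminated}, and the others \emph{survive}. The test reports emptiness
if all initial states are eliminated.

A state that can be added to $P$ can be added to any superset of $P$. So
derivations can be concatenated, and $Q_0\vtr^*Q_0^{\vtr}$ by finiteness. We use
two immediate properties of the test.
\begin{itemize}
\item[(E1)] If every transition from $q$ has an eliminated successor, then $q$
  is eliminated.
\item[(E2)] If every state in a set $X$ has a transition with all successors in
  $X$, then all states in $X$ survive.
\end{itemize}
For (E2), note that no member of $X$ lies in $Q_0$, and none can be the first
member of $X$ to be added.

\section{The Automaton, the Calculus, and Consistent Sets}

We define the two procedures in turn, and then prove that they agree.

\subsection{The Formula Automaton}

\begin{definition}[Expansions and clashes]
  A set $\Phi\subseteq\Pi_G$ is \emph{propositionally expanded} (p.e.) if it
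  contains both children of each of its $\wedge$-paths and at least one child of
  each of its $\vee$-paths. The \emph{expansions} of a set $\Psi$ are its
  inclusion-minimal p.e.\ supersets; they form the set $\expn\Psi$. A
  \emph{clash} is a set of two paths that address $p$ and $\neg p$ for some atom
  $p$.
\end{definition}

As $\Pi_G$ is finite, every p.e.\ superset of $\Psi$ contains an expansion of
$\Psi$.

\begin{definition}[The automaton $\mfA_G$]
  Let $\pi_1,\dots,\pi_n$ be the $\Diamond$-paths of $G$. The p.e.\ sets serve
  both as the states $Q_G$ and as the letters of $\mfA_G$, and the initial
  states are the expansions of $\{\epsilon\}$. For a state $\Phi$, put
  \[
    \Psi_i(\Phi)=
    \begin{cases}
      \{\pi_i\Diamond\}\cup\{\pi\Box\mid\pi\text{ is a $\Box$-path in }\Phi\}
        & \text{if }\pi_i\in\Phi,\\
      \emptyset & \text{otherwise.}
    \end{cases}
  \]
  A state containing a clash has no transitions. The transitions from any other
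  state $\Phi$ are the tuples $(\Phi,\Phi,\Phi_1,\dots,\Phi_n)$ with
  $\Phi_i\in\expn{\Psi_i(\Phi)}$ for all~$i$.
\end{definition}

The following standard fact (cf.\ \cite[Theorem~1]{BT04}) plays no part in the
proof of the main theorem. We use it only to draw conclusions about
satisfiability.

\begin{fact}\label{fact:sat}
  $G$ is satisfiable iff some initial state of $\mfA_G$ survives.
\end{fact}

\begin{proof}
  The paths whose formulae hold at a given world form a p.e.\ set without
  clashes. So every satisfiable set of paths has a satisfiable expansion. If a
  state $\Phi$ is satisfiable, so is each $\Psi_i(\Phi)$. By (E2), all
  satisfiable states survive, and one of them is initial if $G$ is satisfiable.

  Conversely, take the non-empty surviving states as worlds. Let $p$ hold at
  $\Phi$ if a path in $\Phi$ addresses $p$, and let $\Phi$ see $\Phi'$ if
  $\pi\Box\in\Phi'$ for all $\Box$-paths $\pi\in\Phi$. By (E1), each world $\Phi$
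  has a transition with surviving successors. Thus it has no clash, and for each
  $\pi_i\in\Phi$ it sees a world containing $\pi_i\Diamond$. By induction on
  $G|_\pi$, this formula holds at every world containing $\pi$. In particular,
  $G$ holds at a surviving initial state.
\end{proof}

\subsection{The Inverse Calculus}

\begin{definition}[The calculus \IC]
  \emph{Sequents} are subsets of $\Pi_G$, and the set $\mcS_0$ of \emph{axioms}
  consists of the clashes. The propositional rules are
  \[
    (\wedge_l)\ \frac{\Gamma,\pi{\wedge_l}}{\Gamma,\pi}\qquad
    (\wedge_r)\ \frac{\Gamma,\pi{\wedge_r}}{\Gamma,\pi}\qquad
    (\vee)\ \frac{\Gamma_l,\pi{\vee_l}\qquad\Gamma_r,\pi{\vee_r}}
                 {\Gamma_l,\Gamma_r,\pi}
  \]
  and the modal rules, for a set $\Gamma$ of $\Box$-paths and $1\le i\le n$, are
  \[
    (\Diamond)\ \frac{\Gamma\Box,\pi_i\Diamond}{\Gamma,\pi_i}\qquad
    (\Diamond^+)\ \frac{\Gamma\Box}{\Gamma,\pi_i}.
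  \]
  A step $\mcS\vdash\mcS\cup\{\Lambda\}$ adds the conclusion $\Lambda$ of an
  inference with premises in $\mcS$. The union of all $\mcS$ with
  $\mcS_0\vdash^*\mcS$ is $\mcS_0^{\vdash}$, and its members are
  \emph{derivable}.
\end{definition}

As for the emptiness test, concatenating derivations gives
$\mcS_0\vdash^*\mcS_0^{\vdash}$.

\subsection{Connecting States and Sequents}\label{sec:connect}

A set $\mcS$ of sequents represents the set of states
\[
  \comp\mcS=\{\Phi\in Q_G\mid\Gamma\subseteq\Phi\text{ for some }\Gamma\in\mcS\}.
\]
The main theorem is Theorem~2 of \cite{BT04}, stated here together with its
Corollary~1.

\begin{theorem}[Baader and Tobies]\label{thm:main}
  For $\mfA_G$ and \IC{} we have $Q_0^{\vtr}=\comp{\mcS_0^{\vdash}}$, and the
  two procedures simulate each other:
  \begin{enumerate}
  \item Whenever $Q_0\vtr^*Q$, some $\mcS$ satisfies $\mcS_0\vdash^*\mcS$ and
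    $Q\subseteq\comp\mcS$.
  \item Whenever $\mcS_0\vdash^*\mcS$, some $Q$ satisfies $Q_0\vtr^*Q$ and
    $\comp\mcS\subseteq Q$.
  \end{enumerate}
\end{theorem}

Each part follows from one inclusion of the equation. We begin with the easy
one.

\begin{proof}[Proof of Theorem~\ref{thm:main}.2]
  We show by induction on the derivation of a sequent $\Lambda$ that every state
  $\Phi\supseteq\Lambda$ is eliminated.
  \begin{itemize}
  \item If $\Lambda$ is an axiom, then $\Phi$ has no transitions.
  \item If $\Lambda$ is obtained by a propositional rule, then $\Phi$, being
    p.e., contains one of the premises, and the induction hypothesis applies.
  \item If $\Lambda=\Gamma,\pi_i$ is obtained by a modal rule, then the premise
    is contained in $\Psi_i(\Phi)$, and so in the $i$-th successor of every
    transition from $\Phi$. These successors are eliminated by induction, and
    $\Phi$ is eliminated by (E1).
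  \end{itemize}
  Thus $\comp{\mcS_0^{\vdash}}\subseteq Q_0^{\vtr}$, and we may take
  $Q=Q_0^{\vtr}$.
\end{proof}

For the other inclusion, call a set of paths \emph{consistent} if none of its
subsets is derivable. Subsets of consistent sets are consistent.

\begin{lemma}\label{lem:max}
  Every consistent set $\Psi$ has a consistent expansion.
\end{lemma}

\begin{proof}
  Let $M\subseteq\Pi_G$ be a maximal consistent superset of $\Psi$. By
  maximality, for every path $\rho\notin M$ there is a derivable sequent
  $\Gamma,\rho$ with $\Gamma\subseteq M$. Suppose that $M$ lacks a child of an
  $\wedge$-path $\pi\in M$, or both children of an $\vee$-path $\pi\in M$. The
  rule for $\pi$, applied to the sequents of the missing children, then derives
  a subset of $M$, which is impossible. So $M$ is p.e., and it contains an
  expansion of $\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.1]
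  Let $\Phi$ be a consistent state. Then each $\Psi_i(\Phi)$ is consistent. If
  $\pi_i\notin\Phi$, this holds because $\Psi_i(\Phi)=\emptyset\subseteq\Phi$.
  If $\pi_i\in\Phi$, every subset of $\Psi_i(\Phi)$ has the form
  $\Gamma\Box,\pi_i\Diamond$ or $\Gamma\Box$ with $\Gamma\subseteq\Phi$. Were it
  derivable, a modal rule would derive $\Gamma,\pi_i\subseteq\Phi$.

  Since $\Phi$ contains no clash, Lemma~\ref{lem:max} gives a transition from
  $\Phi$ whose successors are all consistent. By (E2), all consistent states
  survive. Thus $Q_0^{\vtr}\subseteq\comp{\mcS_0^{\vdash}}$, and we may take
  $\mcS=\mcS_0^{\vdash}$.
\end{proof}

This completes the proof of the main theorem. Voronkov's correctness result for
the calculus follows at once.

\begin{corollary}\label{cor:sat}
  $G$ is unsatisfiable iff $\{\epsilon\}$ is derivable.
\end{corollary}

\begin{proof}
  By Fact~\ref{fact:sat} and Theorem~\ref{thm:main}, $G$ is satisfiable iff
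  $\{\epsilon\}$ has a consistent expansion. By Lemma~\ref{lem:max}, this holds
  iff $\{\epsilon\}$ is consistent. Finally, $\emptyset$ is not derivable, as no
  axiom or conclusion is empty.
\end{proof}

The step-by-step form of the simulation can be read off as well.
Lemma~\ref{lem:max} holds, with the same proof, for any set $\mcT\supseteq\mcS_0$
closed under the propositional rules in place of $\mcS_0^{\vdash}$. Let
$P\subseteq\comp\mcT$ and $P\vtr P\cup\{\Phi\}$, where $\Phi$ has no clash. Then
$\expn{\Psi_i(\Phi)}\subseteq P$ for some $i$, so $\Psi_i(\Phi)$ contains a
member of $\mcT$. Hence at most one modal inference from $\mcT$ yields a subset
of $\Phi$.

\section{Optimizations}\label{sec:opt}

Baader and Tobies apply their theorem to two optimizations from \cite{Vor01}.
One discards sequents, and the other restricts inferences. We treat both by
choosing the set $M$ of Lemma~\ref{lem:max} more carefully.

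\subsection{Admissible sets / redundant sequents}

\begin{definition}[Admissible sets]
  The \emph{modal length} of a path counts its symbols $\Box$ and $\Diamond$.
  Paths $\pi{\vee_l}\alpha$ and $\pi{\vee_r}\beta$ form a \emph{$\vee$-fork}.
  Paths $\pi\Diamond\alpha$ and $\pi'\Diamond\beta$ are
  \emph{$\Diamond$-separated} if $\pi$ and $\pi'$ are distinct and of equal modal
  length. A set is \emph{admissible} if all its paths have the same modal length
  and no two of them form a $\vee$-fork or are $\Diamond$-separated.
\end{definition}

Subsets of admissible sets are admissible. If $\Phi$ is admissible, then so is
$\Psi_i(\Phi)$. Indeed, its members arise from members of $\Phi$ by appending
one modal symbol. This keeps the modal lengths equal and creates no fork. A new
$\Diamond$-separation would need two members ending in $\Diamond$, and there is
at most one.

\subsection{Orderings / redundant inferences}

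Call a path \emph{inner} if it is a child of an $\wedge$- or $\vee$-path, and an
\emph{entry} path otherwise. The sets $\{\epsilon\}$ and $\Psi_i(\Phi)$ consist
of entry paths. Let $\succ$ be a strict total order on $\Pi_G$ such that
\begin{itemize}
\item[(O1)] every inner path is greater than its parent, and
\item[(O2)] every inner path is greater than all entry paths of the same modal
  length.
\end{itemize}
The $G$-orderings of \cite{Vor01,BT04} have these properties. They must in
addition place paths of larger modal length higher, and have no path between two
siblings. We need neither of these two conditions.

\begin{definition}[The calculus \OIC]
  Write $\rho\succ\Gamma$ if $\rho$ is greater than all members of $\Gamma$.
  The rules $(\wedge_l)$ and $(\wedge_r)$ \emph{respect} $\succ$ if
  $\pi{\wedge_l}\succ\Gamma$ and $\pi{\wedge_r}\succ\Gamma$, respectively. The
  rule $(\vee)$ does so if $\pi{\vee_l}\succ\Gamma_l$ and
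  $\pi{\vee_r}\succ\Gamma_r$. The calculus \OIC{} is \IC{} restricted to
  admissible sequents, with all propositional inferences required to respect
  $\succ$.
\end{definition}

For the rest of this section, derivability and consistency refer to \OIC.

\begin{theorem}\label{thm:opt}
  An admissible state of $\mfA_G$ is eliminated iff it contains a sequent
  derivable in \OIC. Moreover, $G$ is unsatisfiable iff \OIC{} derives
  $\{\epsilon\}$.
\end{theorem}

Only Lemma~\ref{lem:max} has to be replaced.

\begin{lemma}\label{lem:greedy}
  Every admissible consistent set $\Psi$ of entry paths has an admissible
  consistent expansion.
\end{lemma}

\begin{proof}
  Start with $M=\Psi$ and visit the inner paths $\rho$ in increasing order. Add
  $\rho$ to $M$ provided that (a) its parent $\pi$ is in $M$, (b) if $\pi$ is an
  $\vee$-path, its other child is not in $M$, and (c) $M,\rho$ is consistent.
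  It suffices to show that the final set $M$ is admissible and p.e.

  Each addition preserves admissibility. The path $\rho$ has the same modal
  length as $\pi$ and is $\Diamond$-separated from the same paths. If $\rho$
  forms a fork with some $\sigma\in M$, then, since $\pi$ does not, $\pi$ is an
  $\vee$-path and $\sigma$ extends its other child $\rho'$. The modal lengths
  are equal, so the extension uses no modal symbol. As $M$ contains the parent
  of each of its inner paths, we get $\rho'\in M$, contrary to (b).

  Suppose that the final $M$ lacks a child of an $\wedge$-path $\pi\in M$, or
  both children of an $\vee$-path $\pi\in M$. By (O1), $\pi$ was present when
  its children were visited, so each missing child $\rho$ failed (c). Thus some
  $\Gamma,\rho$ is derivable, where $\Gamma$ was contained in $M$ at that time.
  Every member of $\Gamma$ is an inner path visited before $\rho$, or an entry
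  path of the same modal length as $\rho$. Hence $\rho\succ\Gamma$, using (O2).
  The inference for $\pi$ therefore respects $\succ$. Its conclusion is a subset
  of $M$, so it is admissible and derivable. This contradicts the consistency of
  $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
  Since \OIC{} is a restriction of \IC, inconsistent states are eliminated by
  Theorem~\ref{thm:main}. Let $\Phi$ be an admissible consistent state. It has no
  clash, and each $\Psi_i(\Phi)$ is consistent, exactly as in the proof of
  Theorem~\ref{thm:main}.1: the sequents used there are subsets of $\Phi$ or
  $\Psi_i(\Phi)$, hence admissible. By Lemma~\ref{lem:greedy} and (E2), all
  admissible consistent states survive. The second claim follows like
  Corollary~\ref{cor:sat}, with Lemma~\ref{lem:greedy} applied to
  $\{\epsilon\}$.
\end{proof}

\section{Global axioms}\label{sec:global}

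A formula $G$ is \emph{satisfiable w.r.t.\ the global axiom} $H$ if it holds
somewhere in a model in which $H$ holds everywhere. Following \cite{BT04}, we
now use the paths of both formulae, with distinct roots $\epsilon_G$ and
$\epsilon_H$. A non-empty set counts as p.e.\ only if it also contains
$\epsilon_H$. With this change, and with initial states
$\expn{\{\epsilon_G\}}$, the automaton $\mfA_{G,H}$ is defined like $\mfA_G$.
The calculus \AIC{} has the axioms and rules of \IC{} and the further rule
\[
  (\mathit{ax})\ \frac{\Gamma,\epsilon_H}{\Gamma}.
\]

\begin{theorem}\label{thm:global}
  For $\mfA_{G,H}$ and \AIC{} we have
  $Q_0^{\vtr}=\comp{\mcS_0^{\vdash}}\setminus\{\emptyset\}$. This remains true if
  the propositional inferences must respect a strict total order that satisfies
  {\rm(O1)} and places all inner paths above all entry paths.
\end{theorem}

\begin{proof}
  The empty state survives, by (E2) for $X=\{\emptyset\}$. The induction for
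  Theorem~\ref{thm:main}.2 goes through for non-empty states. The successors
  used in its modal case contain $\pi_i\Diamond$, so they are non-empty. A
  non-empty state that contains the conclusion of $(\mathit{ax})$ also contains
  its premise.

  By $(\mathit{ax})$, adding $\epsilon_H$ to a consistent set leaves it
  consistent. So the maximal set in Lemma~\ref{lem:max} contains $\epsilon_H$,
  the lemma remains true, and the proof of Theorem~\ref{thm:main}.1 applies
  unchanged.

  In the ordered calculus, that proof needs a consistent expansion for each
  consistent set $\Psi$ of entry paths. Run the construction of
  Lemma~\ref{lem:greedy} from the consistent set $\Psi,\epsilon_H$. The last
  paragraph of its proof shows that the result is p.e.: admissibility is not
  required now, and $\rho\succ\Gamma$ holds because $\rho$ is above all entry
  paths.
\end{proof}

The two simulations follow as before, except that the empty state must be left
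out of the second. This exception is missing from Theorem~4.2 of \cite{BT04}.
For $H=p\wedge\neg p$, the calculus derives $\{\epsilon_H\}$ and then the empty
sequent, which represents every state, including the surviving state
$\emptyset$. The decision procedure of \cite{BT04} is unaffected, since initial
states are non-empty.

\begin{corollary}
  $G$ is unsatisfiable w.r.t.\ $H$ iff \AIC{} derives $\emptyset$ or
  $\{\epsilon_G\}$. This holds with or without the ordering restriction of
  Theorem~\ref{thm:global}, and it can be tested in exponential time.
\end{corollary}

\begin{proof}
  The proof of Fact~\ref{fact:sat} applies to models in which $H$ holds
  everywhere, as every non-empty state contains $\epsilon_H$. As in
  Corollary~\ref{cor:sat}, $G$ is therefore satisfiable w.r.t.\ $H$ iff
  $\{\epsilon_G\}$ is consistent. There are exponentially many sequents and each
  rule has at most two premises, so saturation takes exponential time.
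\end{proof}

The restriction to admissible sequents does not carry over. The global axiom
$H=\Diamond\Box\neg p\wedge\Diamond p$ has no model. For $G=q$, however, the
only clash is
$\{\epsilon_H{\wedge_l}\Diamond\Box,\ \epsilon_H{\wedge_r}\Diamond\}$, whose
paths are $\Diamond$-separated and differ in modal length.

\section{Future Work}

We have treated the optimizations considered in \cite{BT04}. Voronkov
\cite{Vor01} also proves completeness under a strong form of subsumption, and we
do not know whether a modified notion of consistency gives an equally short
proof of that result. The last example raises a second question: is there a
useful weakening of admissibility that preserves completeness in the presence of
global axioms?

\end{document}
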